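# Limit theorems for arbitrary functions of Hermite-driven processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a moving average of a Hermite process of any order, or the stationary solution of a dissipative nonlinear equation driven by one. We determine the fluctuations of $\int_0^T f(X_t)\,dt$ and $\sum_{j\le T}f(X_j)$ for Borel functions $f$ subject only to a moment condition. These functionals equal a finite linear combination of Hermite processes plus a remainder, which is asymptotically Brownian under a sharp decay condition on the kernel. The coefficients are the Taylor coefficients of $\mathbb E f(X_0)$ under a constant shift of the underlying Gaussian noise. This identifies the replacement for the Hermite rank and extends the theorems of Breuer–Major, Dobrushin–Major and Taqqu, including the critical case. We also prove a uniform expansion of the empirical process, and show that for nonnegative kernels every rank allowed by parity occurs.

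## 1. Introduction and results

Let $X$ be a stationary Gaussian process with covariance asymptotic to $t^{-\alpha}$, and let $f$ have Hermite rank $d$. The additive functionals of $f(X)$ converge to a Hermite process if $d\alpha<1$ [DM, Ta] and to Brownian motion if $d\alpha\ge1$ [BM]. We ask what replaces this theory when $X$ is driven by a non-Gaussian Hermite process.

The known results concern moving averages and analytic $f$.

- Tran [Tr] treated $f(y)=y^2$.
- Garino, Nourdin, Nualart and Salamat [GNNS] treated polynomials. Their limit is a multiple of fractional Brownian motion or of the Rosenblatt process. When that multiple is zero, their theorem does not identify the fluctuations.
- Gehringer [G] treated entire functions $\sum a_ny^n$ with $|a_n|\le C/n!$, outside the critical case. He normalizes by the order of the first nonzero Wiener chaos component of $f(X_0)$, and notes that it is not obvious how to construct a function for which this order is prescribed.

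These proofs expand powers of $X$ by the product formula, so they do not reach $|y|$ or indicator functions. The recent non-central limit theorem for Hilbert-valued Gaussian sequences [DRZ] allows general functionals, but assumes that one basis diagonalizes all the covariance operators.

### 1.1. The models

Fix an integer $q\ge1$ and $H\in(\frac12,1)$, and put
$$\alpha=\frac{2(1-H)}q,\qquad \beta=\frac{1+\alpha}2,\qquad H_k=1-\frac{k\alpha}2,\qquad K=\lfloor1/\alpha\rfloor .$$
Thus $H_q=H$. Let $W$ be a two-sided Brownian motion with multiple integrals $I_k$. Put $\psi_u(s)=\kappa(u-s)_+^{-\beta}$, with $\kappa$ chosen so that $\int\psi_u\psi_v=|u-v|^{-\alpha}$. For integers $1\le k<1/\alpha$ define
$$Z^k(\varphi)=I_k\Big(\int\varphi(u)\,\psi_u^{\otimes k}\,du\Big),\qquad Z^0(\varphi)=\int\varphi .$$
The process with $Z^k_0=0$ and $Z^k_t-Z^k_s=Z^k(\mathbf 1_{[s,t]})$ is the unnormalized Hermite process of order $k$ and index $H_k$, and $Z^k(\varphi)=\int\varphi\,dZ^k$. In particular $Z^0_t=t$. If $K\alpha=1$, there is no Hermite process of order $K$, and we set
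$$Z^K_t=\sum_{1\le j\le t}I_K(\zeta_j^{\otimes K}),\qquad \zeta_j=\int_{j-1}^j\psi_u\,du .$$

We consider two models, each with an exponent $\gamma$.

**(MA)** $X_t=\int_{-\infty}^t x(t-u)\,dZ^q_u$, where $x:\mathbb R_+\to\mathbb R^m$ is measurable and $|x(u)|\le C(1+u)^{-L}$ for some $L>1$. Without loss of generality, the components of $x$ are linearly independent. Set $\gamma=\min(L-H,1)$. For $m=1$ these are the kernels of [GNNS, Theorem 2].

**(SDE)** $X$ is the stationary solution of $dX_t=a(X_t)\,dt+dZ^q_t$. Here $a\in C^\infty(\mathbb R)$, its derivatives of order at least one are bounded, and $\sup a'<0$. Set $m=1$ and $\gamma=1$.

Let $\mu$ be the law of $X_0$, and write $\|f\|_p$ for the norm in $L^p(\mu)$.

### 1.2. The response rank

Formally, $dZ^k_u$ is the $k$th Wick power of the fractional noise $\xi(u)=I_1(\psi_u)$. Replacing $\xi$ by $\xi+\lambda$, for a real constant $\lambda$, replaces the driver $Z^q$ by
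$$\sum_{j=0}^q\binom qj\lambda^jZ^{q-j}.$$
Let $X(\lambda)$ be the time-zero value of the model with this driver. For smooth $f$ whose derivatives have polynomial growth, define
$$c_k(f)=\frac1{k!}\,\frac{d^k}{d\lambda^k}\Big|_{\lambda=0}\mathbb E f(X(\lambda)).$$
We show in Section 3 that $c_k(f)=\int f\eta_k\,d\mu$ for a function $\eta_k\in\bigcap_{s<\infty}L^s(\mu)$. This defines $c_k(f)$ for every $f\in L^p(\mu)$, $p>1$.

The **response rank** of $f$ is $\inf\{k\ge1:c_k(f)\neq0\}$. In (MA) with $q=m=1$ and $\int x\ne0$, it is the Hermite rank. The symmetry $W\to-W$ shows that $c_k=0$ for odd $k$ when $q$ is even. In (MA), it also shows that $c_k(f)=0$ for odd $k$ when $f$ is even.

### 1.3. Results

Let $S_t(f)$ denote either $\int_0^tf(X_s)\,ds$ or $\sum_{1\le j\le t}f(X_j)$. All results hold for both. Put
$$\bar S_t(f)=S_t(f)-t\int f\,d\mu,\qquad R_t(f)=\bar S_t(f)-\sum_{k=1}^Kc_k(f)Z^k_t .$$
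Below, $B$ is a standard Brownian motion and $\Rightarrow$ is weak convergence in $D[0,1]$ as $T\to\infty$.

**Theorem 1 (expansion).** *Assume (MA) or (SDE), and let $f\in L^p(\mu)$, $1<p<\infty$.*

*(a) Let $1<r<p$ and $\tau=\max(\frac12,\frac1r)$. For $T\ge2$,*
$$\Big\|\sup_{t\le T}|R_t(f)|\Big\|_r\le C\|f\|_p\,T^{\max(\tau,\,1-\gamma)},$$
*with an extra factor $\log T$ if $\tau=1-\gamma$. The constant does not depend on $f$ or $T$.*

*(b) Suppose that $\gamma>\frac12$ and $p>2$, or that $p=2$ and (MA) holds with compactly supported $x$. Then $\sigma_f^2=\lim_n n^{-1}\mathbb E R_n(f)^2$ exists, and $T^{-1/2}R_{T\cdot}(f)\Rightarrow\sigma_fB$.*

**Theorem 2 (trichotomy).** *Assume (MA) or (SDE). Let $d\ge1$, and let $f\in L^p(\mu)$ have response rank at least $d$.*

*(i) If $d\alpha<1$, $\gamma>d\alpha/2$ and $p>1/H_d$, then $T^{-H_d}\bar S_{T\cdot}(f)\Rightarrow c_d(f)Z^d$.*

*Under the hypotheses of Theorem 1(b):*

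*(ii) If $d\alpha=1$, then $(T\log T)^{-1/2}\bar S_{T\cdot}(f)\Rightarrow\sqrt{2\,d!}\;c_d(f)B$.*

*(iii) If $d\alpha>1$, then $T^{-1/2}\bar S_{T\cdot}(f)\Rightarrow\sigma_fB$.*

The conditions on $\gamma$ always hold for (SDE), for the Hermite Ornstein–Uhlenbeck process, and for the increments of $Z^q$. For $d\le q$, the condition $\gamma>d\alpha/2$ holds for every $L>1$. So the cases $d=1,2$ of (i) extend [GNNS, Theorem 2] from polynomials to all of $L^2(\mu)$, and to some functions of infinite variance, with no further assumption on the kernel.

The other limits in Theorem 2 do occur.

**Theorem 3 (all ranks occur).** *Assume (MA) with $m=1$ and $x\ge0$. Let $d\ge1$, with $d$ even if $q$ is even. Then some polynomial $f$ has response rank exactly $d$. If $d\alpha>1$ and $\gamma>\frac12$, then $\sigma_f>0$ for every such polynomial.*

We also obtain an analogue of the uniform reduction principle of Dehling and Taqqu [DT].

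**Corollary 4 (empirical process).** *Assume (MA) with $m=1$, or (SDE), and put $f_y=\mathbf 1_{(-\infty,y]}$. For every $\varepsilon>0$ and $T\ge2$,*
$$\Big\|\sup_{y\in\mathbb R}\sup_{t\le T}|R_t(f_y)|\Big\|_2\le C_\varepsilon T^{\max(1/2,\,1-\gamma)+\varepsilon}.$$
*In particular, with $d=1$ for odd $q$ and $d=2$ for even $q$,*
$$T^{-H_d}\sup_{y\in\mathbb R}\sup_{t\le T}\big|\bar S_t(f_y)-c_d(f_y)Z^d_t\big|\to0\quad\text{in }L^2 .$$

**Power variations.** Take $q\ge2$, $x=\mathbf 1_{[0,1]}$ and $f(y)=|y|^s$, for any real $s>0$. Theorem 1(a) and the joint self-similarity of $(Z^q,Z^2)$ give
$$n^{\alpha}\Big(n^{sH-1}\sum_{j=1}^n|Z^q_{j/n}-Z^q_{(j-1)/n}|^s-\mathbb E|Z^q_1|^s\Big)\to c_2(f)\,Z^2_1\quad\text{in }L^2 .$$
Compare [TV] for quadratic variations and [ALT] for power variations along selected increments.

**Fractional diffusions.** In (SDE) with $q=1$, the noise is fractional Brownian motion and $X(\lambda)$ is the stationary state for the drift $a+\lambda$. Theorem 2 then says that the fluctuations of a time average are governed by the first nonzero response of its mean to a constant force. As far as I know, this case is also new.

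**Scope.** For (MA), the condition $\gamma>\frac12$ means $L>H+\frac12$. Section 7 shows that this threshold cannot be lowered. The moment threshold $1/H_d$ is the one found for Gaussian sequences in [SH]. In the Brownian regimes, I prove the endpoint $p=2$ only for compactly supported kernels.

**Method.** Expanding the conditional expectation given the remote past, and treating the rest by martingales, is the strategy of Ho and Hsing [HH] for linear processes. There the past enters as an additive shift of $X_0$, which fails here. The main new observation is that, on the remote past, the Malliavin derivative is nearly a deterministic multiple of $d/d\lambda$. The Poincaré inequality turns this into a recursion for the expansion (Proposition 6).

## 2. Tools and two hypotheses

Let $\mathfrak H=L^2(\mathbb R)$. We use the Malliavin derivative $D$, the divergence $\delta$, the Sobolev norms $\|\cdot\|_{n,s}$ and the spaces $\mathbb D^\infty$ of [N]. Let $\theta_t$ be the shift, $\theta_tI_1(h)=I_1(h(\cdot-t))$. Let $\mathcal F_t$ be generated by the increments of $W$ before time $t$. Write
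$$\mathbb E_V=\mathbb E[\,\cdot\,|\mathcal F_{-V}],\qquad P_Vh=\mathbf 1_{(-\infty,-V]}h,\qquad e_V=P_V\psi_0 .$$
Then $D\mathbb E_VF=\mathbb E_VP_VDF$ and $\mathbb E_VI_k(g)=I_k(P_V^{\otimes k}g)$. Direct integration and the mean value theorem give
$$\|e_V\|=CV^{-\alpha/2},\qquad \|P_V\psi_u-e_V\|\le C|u|V^{-1-\alpha/2}\quad(-V/2\le u\le0).\tag{1}$$

We use four standard facts.

- **Hardy–Littlewood–Sobolev.** For $0\le k<1/\alpha$,
$$\iint|\varphi(u)\varphi(v)|\,|u-v|^{-k\alpha}\,du\,dv\le C\|\varphi\|^2_{L^{1/H_k}(\mathbb R)}.\tag{2}$$
In particular $\|Z^k(\varphi)\|_2\le C\|\varphi\|_{L^{1/H_k}}$.
- **Hypercontractivity.** On a fixed Hilbert-valued chaos, each norm $\|\cdot\|_{n,s}$ is bounded by a multiple of the $L^2$ norm.
- **Poincaré inequality** [P]. For $1<r<\infty$, $\|F-\mathbb EF\|_r\le C_r\|DF\|_r$.
- **Carbery–Wright** [CW]. If $Q\neq0$ lies in the sum of the chaoses of order at most $k$, then $\mathbb P(|Q|\le\varepsilon\|Q\|_2)\le C_k\varepsilon^{1/k}$.

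A *smooth family* is a $C^\infty$ map $\lambda\mapsto F(\lambda)$ from $(-1,1)$ to $\mathbb D^\infty$. Write $\partial=d/d\lambda$ and
$$\nabla_VF=P_VDF-e_V\,\partial F .$$
The operator $\nabla_V$ obeys the chain and product rules and commutes with $\partial$. Unless stated otherwise, expressions are evaluated at $\lambda=0$.

Sections 5 and 6 verify the following hypotheses for both models.

**(H1)** The components of $X(\lambda)$ are smooth families of $\mathcal F_0$-measurable variables, and $X_t=\theta_tX(0)$. For all $j,n\ge0$ and $1<s<\infty$,
$$\|\nabla_V\partial^jX\|_{n,s}\le C\,V^{-\gamma+j\alpha/2}\qquad(V\ge1).$$

**(H2)** For some $\ell\ge1$, the matrix $\Gamma_{ij}=\langle DX^i,\mathbf 1_{[-\ell,0]}DX^j\rangle$ satisfies $(\det\Gamma)^{-1}\in L^s$ for all $s<\infty$.

Apart from the endpoint $p=2$, Theorems 1 and 2 hold for any process satisfying (H1) and (H2).

## 3. Prediction from the remote past

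**Lemma 5.** *Let $1<r<p<\infty$, let $\nu$ be a multi-index, and let $\mathcal E$ be $\mathbb R$ or $\mathfrak H$. There is a continuous linear operator $\Lambda_\nu$ on $\mathbb D^\infty(\mathcal E)$ such that*
$$\mathbb E_V[f^{(\nu)}(X)Y]=\mathbb E_V[f(X)\Lambda_\nu Y]$$
*for all $V\ge\ell$, all $Y\in\mathbb D^\infty(\mathcal E)$, and all smooth $f$ with derivatives of polynomial growth. Consequently, for some $n,s,C$ independent of $f,Y,V$,*
$$\|\mathbb E_V[f^{(\nu)}(X)Y]\|_r\le C\|f\|_p\|Y\|_{n,s}.$$

*Proof.* This is Malliavin's integration by parts, using only the noise in $[-\ell,0]$. By (H2),
$$w_i=\sum_j(\Gamma^{-1})_{ij}\mathbf 1_{[-\ell,0]}DX^j\in\mathbb D^\infty(\mathfrak H).$$
Let $Q$ be a smooth cylindrical $\mathcal F_{-\ell}$-measurable variable. Then $\langle DQ,w_i\rangle=0$, so $\langle D(Qf(X)),w_i\rangle=Qf_{y_i}(X)$. By duality,
$$\mathbb E[Qf_{y_i}(X)Y]=\mathbb E\big[Qf(X)\big(Y\delta(w_i)-\langle DY,w_i\rangle\big)\big].$$
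This proves the identity for $|\nu|=1$ and $V=\ell$. Iteration and the tower property give the general case. The bound follows from Hölder's inequality and the continuity of $\Lambda_\nu$. ∎

Let $F=f(X(\lambda))$. By the chain rule, $\partial^jF$ is a finite sum of terms $f^{(\nu)}(X)Y$, with $Y\in\mathbb D^\infty$ not depending on $f$. Lemma 5 therefore gives $c_k(f)=\mathbb E[f(X)\Xi_k]$ for some $\Xi_k\in\mathbb D^\infty$. This is the representation announced in Section 1.2, with $\eta_k(X)=\mathbb E[\Xi_k|X]$. In particular $|c_k(f)|\le C\|f\|_p$.

Similarly, $\nabla_V\partial^jF$ is a finite sum of terms $f^{(\nu)}(X)\,Y\,\nabla_V\partial^iX^l$, with $i\le j$ and $Y\in\mathbb D^\infty$ depending on neither $f$ nor $V$. By Lemma 5 and (H1), for $V\ge\ell$,
$$\|\mathbb E_V\partial^jF\|_r\le C\|f\|_p,\qquad \|\mathbb E_V\nabla_V\partial^jF\|_r\le C\|f\|_pV^{-\gamma+j\alpha/2}.\tag{3}$$

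Put $\gamma_*=\min(\gamma,(K+1)\alpha/2)$. Note that $\frac12<(K+1)\alpha/2<1$.

**Proposition 6.** *For $1<r<p<\infty$, $f\in L^p(\mu)$ and $V\ge\ell$,*
$$\Big\|\mathbb E_Vf(X_0)-\sum_{k=0}^Kc_k(f)\,I_k(e_V^{\otimes k})\Big\|_r\le C\|f\|_pV^{-\gamma_*}.$$

*Proof.* By density we may take $f\in C_c^\infty$. Put $b_j=\mathbb E\,\partial^jF=j!\,c_j(f)$. For $0\le j\le K+1$, define
$$G_j=\mathbb E_V\partial^jF-\sum_{k=0}^{K-j}\frac{b_{j+k}}{k!}I_k(e_V^{\otimes k}),$$
where the sum is empty for $j=K+1$. We must bound $G_0$.

Let $j\le K$. Then $\mathbb EG_j=0$. Since $P_VD=\nabla_V+e_V\partial$ and $DI_k(e_V^{\otimes k})=k\,e_VI_{k-1}(e_V^{\otimes(k-1)})$,
$$DG_j=e_V\,G_{j+1}+\mathbb E_V\nabla_V\partial^jF .$$
The Poincaré inequality, (1) and (3) give
$$\|G_j\|_r\le CV^{-\alpha/2}\|G_{j+1}\|_r+C\|f\|_pV^{-\gamma+j\alpha/2}.$$
Iterating from $j=0$ to $j=K$ yields
$$\|G_0\|_r\le CV^{-(K+1)\alpha/2}\|G_{K+1}\|_r+C\|f\|_pV^{-\gamma}.$$
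Finally, $\|G_{K+1}\|_r\le C\|f\|_p$ by (3). ∎

## 4. Proofs of Theorems 1 and 2 and Corollary 4

**Proof of Theorem 1.** Put $G=\theta_{-1}R_1(f)$. This variable is centered and $\mathcal F_0$-measurable, and $R_n(f)=\sum_{i=1}^n\theta_iG$ for integers $n$.

*Step 1: reduction to integer times.* The variable $R^*=\sup_{t\le1}|R_t(f)|$ has $L^p$ norm at most $C\|f\|_p$. Moreover,
$$\sup_{t\le T}|R_t(f)-R_{\lfloor t\rfloor}(f)|\le\max_{0\le i\le T}\theta_iR^* .$$
The right side has $L^p$ norm at most $C\|f\|_pT^{1/p}$, and it is $o(\sqrt T)$ in probability if $p\ge2$. So it suffices to consider integer times.

*Step 2: prediction of $G$.* We claim that
$$\|\mathbb E_VG\|_r\le C\|f\|_pV^{-\gamma_*}\qquad(V\ge1).\tag{4}$$
We may assume $V\ge\ell+1$. For $u\in[-1,0]$, we have $\mathbb E_Vf(X_u)=\theta_u\mathbb E_{V+u}f(X_0)$. Proposition 6 gives
$$\Big\|\mathbb E_Vf(X_u)-\sum_{k=0}^Kc_k(f)I_k\big((P_V\psi_u)^{\otimes k}\big)\Big\|_r\le C\|f\|_pV^{-\gamma_*}.$$
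Also $\mathbb E_V\theta_{-1}Z^k_1$ equals $\int_{-1}^0I_k((P_V\psi_u)^{\otimes k})\,du$ if $k\alpha<1$, and $I_k((P_V\zeta_0)^{\otimes k})$ if $k\alpha=1$. By (1) and hypercontractivity, each of these multiple integrals is within $C/V$ of $I_k(e_V^{\otimes k})$ in $L^r$. The main terms cancel in $\mathbb E_VG$, which proves (4).

*Step 3: part (a).* Choose $J$ with $n\le2^J<2n$, and write
$$G=(G-\mathbb E_1G)+\sum_{j=0}^{J-1}(\mathbb E_{2^j}G-\mathbb E_{2^{j+1}}G)+\mathbb E_{2^J}G .$$
Let $V=2^j$ and $\Delta=\mathbb E_VG-\mathbb E_{2V}G$. As $i$ runs through a residue class modulo $V$, the variables $\theta_i\Delta$ are martingale differences. The Burkholder and Doob inequalities, applied to each class, give
$$\Big\|\max_{l\le n}\Big|\sum_{i=1}^l\theta_i\Delta\Big|\Big\|_r\le CV(n/V)^\tau\|\Delta\|_r .$$
The shifts of $G-\mathbb E_1G$ are martingale differences and contribute at most $Cn^\tau\|f\|_p$. The last term contributes at most $n\|\mathbb E_{2^J}G\|_r$. By (4),
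$$\Big\|\max_{l\le n}|R_l(f)|\Big\|_r\le C\|f\|_p\,n^\tau\sum_{j=0}^J2^{j(1-\gamma_*-\tau)} .$$
Since $1-(K+1)\alpha/2<\frac12\le\tau$, this proves (a).

*Step 4: part (b).* We use the invariance principle of Peligrad and Utev [PU]. It states that the partial sums $R_n$ of a centered, adapted, stationary ergodic sequence in $L^2$ satisfy the conclusion of (b), provided that
$$\sum_n n^{-3/2}\|\mathbb E[R_n|\mathcal F_0]\|_2<\infty .$$
Here $\|\mathbb E[R_n|\mathcal F_0]\|_2\le\sum_{i=1}^n\|\mathbb E_iG\|_2$. It is therefore enough that $\|\mathbb E_VG\|_2=O(V^{-\gamma'})$ for some $\gamma'>\frac12$. If $p>2$ and $\gamma>\frac12$, this is (4) with $r=2$.

Suppose instead that $p=2$ and $x$ has compact support. We may take $\gamma=1$, and (4) holds for every $r\in(1,2)$. By Lemma 9 below, $\|\mathbb E_VG\|_4$ is bounded for large $V$. Interpolating between $L^r$ and $L^4$, with $r$ close to $2$, gives the required bound. ∎

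**Proof of Theorem 2.** If $k\alpha<1$, self-similarity gives $\|\sup_{t\le T}|Z^k_t|\|_2=CT^{H_k}$. If $K\alpha=1$, then $\langle\zeta_0,\zeta_j\rangle\sim j^{-\alpha}$, and the classical critical case [BM] gives
$$(T\log T)^{-1/2}Z^K_{T\cdot}\Rightarrow\sqrt{2\,K!}\,B .$$
Tightness here follows from the hypercontractive bound $\mathbb E|Z^K_j-Z^K_i|^4\le C(j-i)^2\log^2T$ for integers $0\le i<j\le T$. The same bound gives $\|\sup_{t\le T}|Z^K_t|\|_2\le C\sqrt{T\log T}$.

Now $\bar S_t(f)=\sum_{k=d}^Kc_k(f)Z^k_t+R_t(f)$. In (i), apply Theorem 1(a) with $1/H_d<r<p$. Every term except $c_d(f)Z^d$ is then $o(T^{H_d})$ in probability, uniformly on $[0,T]$. In (ii), $d=K$ and the remainder is negligible by Theorem 1(b). In (iii), $\bar S(f)=R(f)$. ∎

**Proof of Corollary 4.** By (H2), $\mu$ has a density. Let $N=\lceil T^2\rceil$, and choose $-\infty=y_0<\dots<y_N=\infty$ with $\mu((y_i,y_{i+1}))=1/N$. Theorem 1(a) gives, for every $r\ge2$,
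$$\Big\|\max_{i\le N}\sup_{t\le T}|R_t(f_{y_i})|\Big\|_r\le C_rN^{1/r}T^{\max(1/2,\,1-\gamma)}\log T .$$
The map $y\mapsto S_t(f_y)$ is increasing, and $|c_k(f)|\le C\|f\|_2$. Hence, for $y_i\le y\le y_{i+1}$ and $t\le T$,
$$R_t(f_{y_i})-\Upsilon\le R_t(f_y)\le R_t(f_{y_{i+1}})+\Upsilon,\qquad \Upsilon=CN^{-1/2}\sum_{k=0}^K\sup_{t\le T}|Z^k_t| .$$
Since $\|\Upsilon\|_2\le C$, taking $r$ large proves the first assertion. The second follows because $\gamma>1-H\ge d\alpha/2$, and $c_1=0$ when $q$ is even. ∎

## 5. Moving averages

Put $\varphi(u)=x(-u)\mathbf 1_{u\le0}$, so that $X(\lambda)=\sum_j\binom qj\lambda^jZ^{q-j}(\varphi)$.

### 5.1. Verification of (H1)

We work componentwise. For $j\ge q$, $\nabla_V\partial^jX=0$. For $k=q-j\ge1$, it is a constant multiple of
$$\Delta(\varphi)=P_VDZ^k(\varphi)-k\,e_VZ^{k-1}(\varphi).$$
Put $L'=\min(L,1+H_k)$. Split $\varphi=\varphi_1+\varphi_2$, with $\varphi_1=\varphi\mathbf 1_{[-V/2,0]}$. By (1) and (2),
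$$\|\Delta(\varphi_2)\|_2\le C\|\varphi_2\|_{L^{1/H_k}}+CV^{-\alpha/2}\|\varphi_2\|_{L^{1/H_{k-1}}}\le CV^{H_k-L'} .$$
For the other part, the isometry gives
$$\|\Delta(\varphi_1)\|_2^2=k\,k!\iint\frac{\varphi_1(u)\varphi_1(v)}{|u-v|^{(k-1)\alpha}}\,\langle P_V\psi_u-e_V,\,P_V\psi_v-e_V\rangle\,du\,dv .$$
Using (1), (2) and $L'-1<H_{k-1}$, we get
$$\|\Delta(\varphi_1)\|_2\le CV^{-1-\alpha/2}\|u\varphi_1(u)\|_{L^{1/H_{k-1}}}\le CV^{-1-\alpha/2}V^{1-L'+H_{k-1}}=CV^{H_k-L'} .$$
Since $H_k=H+j\alpha/2$, hypercontractivity yields
$$\|\nabla_V\partial^jX\|_{n,s}\le CV^{-\min(L-H-j\alpha/2,\;1)} .\tag{5}$$
This implies (H1).

### 5.2. Verification of (H2)

Inverse moments of Malliavin determinants for Hermite integrals over a bounded interval were recently obtained by Moldavskaya [M], by induction on the order. We also begin with directional derivatives, but then use a short conditioning argument that applies to both of our models.

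**Lemma 7.** *Let $t_0<t_1$. Let $h$ be Lipschitz on $(-\infty,t_1]$ and vanish on $(-\infty,t_0]$. There is a bounded function $v_h$, linear in $h$ and supported in $[t_0,t_1]$, such that*
$$\int v_h\psi_u=h(u)\quad(u\le t_1),\qquad \|v_h\|\le C_{t_1-t_0}\|h'\|_\infty .$$

*Proof.* Use Abel's inversion formula:
$$v_h(s)=\frac{\sin\pi\beta}{\pi\kappa}\,\mathbf 1_{[t_0,t_1]}(s)\int_{t_0}^sh'(w)(s-w)^{\beta-1}\,dw .$$
The identity follows from $\int_w^u(u-s)^{-\beta}(s-w)^{\beta-1}ds=\pi/\sin\pi\beta$. The bound is immediate. ∎

In particular, if $\phi$ is supported in $(-\infty,t_1]$, then
$$\langle DZ^k(\phi),v_h\rangle=kZ^{k-1}(\phi h).\tag{6}$$

**Lemma 8.** *Let $1\le k<1/\alpha$. Let $\phi_1,\dots,\phi_N$ be nonzero elements of $L^\infty(\mathbb R)$, supported in disjoint compact intervals $J_1,\dots,J_N$. Then the numbers*
$$\omega_i=\Big\|\mathbf 1_{J_i}^{\otimes k}\int\phi_i(u)\psi_u^{\otimes k}\,du\Big\|$$
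*are positive, and*
$$\mathbb P\Big(\max_i|Z^k(\phi_i)|\le\varepsilon\Big)\le\prod_{i=1}^NC_k(\varepsilon/\omega_i)^{1/k}.$$

*Proof.* Suppose that $\omega_i=0$, and write $J_i=[t_0,t_1]$. Apply Lemma 7 on $J_i$ to $h\in C_c^\infty(t_0,t_1)$ and to $h_0(u)=(u-t_0)_+$. Testing the kernel against $v_h\otimes v_{h_0}^{\otimes(k-1)}$ gives $\int\phi_i\,h\,h_0^{k-1}=0$. As $h$ is arbitrary, $\phi_i=0$, a contradiction.

Order the intervals from left to right, and condition on $\mathcal F_{\min J_i}$. The variables $Z^k(\phi_l)$, $l<i$, are then fixed. The variable $Z^k(\phi_i)$ becomes a sum of multiple integrals of order at most $k$ with respect to the noise in $J_i$. Its component of order $k$ has a deterministic kernel of norm $\omega_i$, so its conditional $L^2$ norm is at least $\omega_i$. By Carbery–Wright,
$$\mathbb P\big(|Z^k(\phi_i)|\le\varepsilon\,\big|\,\mathcal F_{\min J_i}\big)\le C_k(\varepsilon/\omega_i)^{1/k}.$$
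Apply this successively for $i=N,\dots,1$. ∎

Choose $\ell\ge1$ so that the components of $x$ are linearly independent on $[0,\ell]$. This is possible because the subspaces $\{z:z\cdot x=0\text{ a.e. on }[0,\ell]\}$ of $\mathbb R^m$ decrease to $\{0\}$.

Fix a unit vector $z_0$ and an integer $N$. Choose $h_1,\dots,h_N\in C_c^\infty(-\ell,0)$, supported in disjoint compact intervals, with $\int(z_0\cdot\varphi)h_i\ne0$. Apply (6) on $[-\ell,0]$. For every $z$,
$$z^\top\Gamma z=\|\mathbf 1_{[-\ell,0]}DZ^q(z\cdot\varphi)\|^2\ge c\max_i|Z^{q-1}((z\cdot\varphi)h_i)|^2 .$$
If $q=1$, this shows that the deterministic matrix $\Gamma$ is positive definite.

If $q\ge2$, apply Lemma 8. The numbers $\omega_i$ are continuous in $z$, so the bound is uniform near $z_0$. By compactness of the sphere,
$$\sup_{|z|=1}\mathbb P(z^\top\Gamma z\le\varepsilon)\le C_N\varepsilon^{N/(2q-2)}\qquad\text{for every }N .$$
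A nonnegative definite random matrix with this property, whose entries have all moments, has an inverse determinant with all moments [N, Lemma 2.3.1]. This proves (H2).

### 5.3. Compactly supported kernels

**Lemma 9.** *If $x$ is supported in $[0,A]$, there is $V_0$ such that $\|\mathbb E_Vf(X_0)\|_4\le\|f\|_2$ for all $V\ge V_0$ and $f\in L^2(\mu)$.*

*Proof.* Let $\mathfrak G\subset\mathfrak H$ be the closure of the set of functions $w=\int\phi(u)\psi_u\,du$, where $\phi$ is bounded and supported in $[-A-1,1]$. Mollifying the kernel of $X_0$ in each variable shows that it lies in $\mathfrak G^{\otimes q}$. So $X_0$ is measurable with respect to $\{I_1(w):w\in\mathfrak G\}$.

Let $\chi$ be Lipschitz, equal to $0$ on $(-\infty,-A-2]$ and to $1$ on $[-A-1,\infty)$. For $s\le-A-3$, apply Lemma 7 on $[-A-2,1]$ to $h(u)=\chi(u)\psi_u(s)$. For $w$ as above,
$$|w(s)|=|\langle w,v_h\rangle|\le C|s|^{-\beta}\|w\| .$$
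Thus $P_V$ restricted to $\mathfrak G$ has norm at most $CV^{-\alpha/2}$, which is less than $3^{-1/2}$ for large $V$.

On variables measurable with respect to $I_1(\mathfrak G)$, the operator $\mathbb E_V$ is the second quantization of $P_V|_{\mathfrak G}$. Nelson's theorem [J, Theorem 5.1] says that the second quantization of an operator of norm at most $3^{-1/2}$ is a contraction from $L^2$ to $L^4$. ∎

For Gaussian sequences, functional convergence under a second moment alone was obtained only recently [MPZ, B]. Martingale limit theorems and hypercontractivity are also combined in [MPZ].

## 6. Nonlinear equations

Put $M=\|a'\|_\infty$ and $g(y)=a(y)+My$. Then $0\le g'\le\varrho M$ for some $\varrho<1$. Let $U(\lambda)$ be the moving average with kernel $e^{-Mu}$. The stationary solution is given by the fixed point of
$$X=U+\mathcal Jg(X),\qquad \mathcal JF=\int_0^\infty e^{-Mv}\,\theta_{-v}F\,dv .\tag{7}$$
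The right side is a contraction on each $L^s(\mathcal F_0)$. So the iterates $X^{[0]}=U$, $X^{[l+1]}=U+\mathcal Jg(X^{[l]})$ converge to $X$ in every $L^s$, uniformly in $|\lambda|<1$.

### 6.1. Verification of (H1)

Choose $A\ge1$ with $\varrho'=\varrho(1+\frac1{AM})<1$. For a smooth family $F$, set
$$|F|_{n,s}=\sum_{i+j=n}\sup_{|\lambda|<1}\|D^i\partial^jF(\lambda)\|_s,\qquad [F]_{n,s}=\sum_{i+j=n}\sup_{V\ge1}(A+V)\|D^i\partial^j\nabla_VF\|_s .$$
All these seminorms are finite for $U$, by (5) with $L=2$. The chain rule, the identity $\nabla_Vg(F)=g'(F)\nabla_VF$ and Hölder's inequality give
$$|g(F)|_{n,s}\le\varrho M|F|_{n,s}+\mathcal P,\qquad [g(F)]_{n,s}\le\varrho M[F]_{n,s}+\mathcal P' .\tag{8}$$
Here $\mathcal P$ is a polynomial in finitely many $|F|_{n',s'}$ with $n'<n$. The term $\mathcal P'$ is a polynomial in finitely many $[F]_{n',s'}$ with $n'<n$ and $|F|_{n',s'}$ with $n'\le n$.

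Shifts preserve $|\cdot|_{n,s}$, so $|\mathcal JF|_{n,s}\le|F|_{n,s}/M$. By (8) and induction on $n$, we get $\sup_l|X^{[l]}|_{n,s}<\infty$ for all $n,s$. The interpolation inequalities for derivatives, in $\lambda$ and on Wiener space, then show that the iterates converge in each of these seminorms. Hence $X$ is a smooth family.

Next we claim that, for $v\ge0$,
$$[\theta_{-v}F]_{n,s}\le(1+v/A)[F]_{n,s}+C(1+v)|F|_{n+1,s}.\tag{9}$$
If $V\ge2v+2$, use the identity
$$\nabla_V\theta_{-v}F=(\theta_{-v}\nabla_{V-v}F)(\cdot+v)+(P_V\psi_{-v}-e_V)\,\theta_{-v}\partial F,$$
together with (1) and $(A+V)/(A+V-v)\le1+v/A$. If $V<2v+2$, then $A+V\le C(1+v)$, and it suffices to bound the two terms defining $\nabla_V$ separately. This proves (9).

Integrate (9) against $e^{-Mv}\,dv$ and use (8). If the seminorms $[X^{[l]}]_{n',s'}$ are bounded in $l$ for all $n'<n$, we obtain
$$[X^{[l+1]}]_{n,s}\le\varrho'[X^{[l]}]_{n,s}+C .$$
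By induction on $n$, all these seminorms are bounded in $l$. Letting $l\to\infty$ with $V$ fixed gives $\|\nabla_V\partial^jX\|_{n,s}\le C/V$. This proves (H1) with $\gamma=1$.

### 6.2. Verification of (H2)

Take $\ell=1$. Let $h\in C^1[-1,0]$ with $h(-1)=0$, and put $y_t=\langle DX_t,v_h\rangle$. Then $y_t=0$ for $t\le-1$. Differentiating (7) and using (6) shows that, on $[-1,0]$,
$$dy_t=a'(X_t)y_t\,dt+q\,h(t)\,dZ^{q-1}_t .$$
Therefore
$$\langle DX_0,v_h\rangle=q\int_{-1}^0\Theta_u\,h(u)\,dZ^{q-1}_u,\qquad \Theta_u=\exp\int_u^0a'(X_t)\,dt .$$
Since $\Theta$ is $C^1$, the integral is defined pathwise by integration by parts. Almost surely, both sides are continuous linear forms in $h\in C^1$. By separability, the identity holds almost surely for all $h$ simultaneously.

We may thus take $h=h_i/\Theta$, where $h_1,\dots,h_N\in C_c^\infty(-1,0)$ are deterministic, nonnegative, nonzero, and supported in disjoint compact intervals. Since $a'$ is bounded, the $C^1$ norm of $h_i/\Theta$ has a deterministic bound. Hence
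$$\|\mathbf 1_{[-1,0]}DX_0\|\ge c_N\max_{i\le N}|Z^{q-1}(h_i)| .$$
For $q=1$, the right side is a positive constant. For $q\ge2$, Lemma 8 with $N$ arbitrary gives all inverse moments. This proves (H2), and completes the proofs of Theorems 1 and 2 and Corollary 4.

## 7. Attainable ranks and sharpness

**Proof of Theorem 3.** Rescale $x$ so that $\nu(du)=x(u)\,du$ is a probability measure. Take $n$ vertices, each with $q$ labelled legs. Let $\mathcal G_{n,k}$ be the set of partial matchings of the legs that leave exactly $k$ legs unmatched and never join two legs of the same vertex. Each has $M=(nq-k)/2$ edges. For an edge $e$ joining vertices $i$ and $j$, put $l_e=|u_i-u_j|$. The diagram formula, applied to $\mathbb E X(\lambda)^n$, gives
$$c_k(y^n)=\sum_{G\in\mathcal G_{n,k}}\int\prod_{e\in G}l_e^{-\alpha}\,d\nu^{\otimes n}.\tag{10}$$
This is zero if $nq-k$ is odd. It is positive if $nq-k$ is even and $M\ge q$: list the legs vertex by vertex, and match leg $i$ with leg $i+M$ for $i\le M$.

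In the latter case we claim that
$$\binom{k+2}2c_{k+2}(y^n)\ge c\,M\,c_k(y^n),\tag{11}$$
with $c>0$ independent of $n$.

Fix $\alpha<\alpha'<1/q$. Each variable $u_i$ occurs in at most $q$ edges, so Finner's generalized Hölder inequality [F] gives
$$\int\prod_{e\in G}l_e^{-\alpha'}d\nu^{\otimes n}\le\Big(\iint|u-v|^{-q\alpha'}d\nu\,d\nu\Big)^{M/q}=C_1^M .$$
Jensen's inequality gives
$$\int\prod_{e\in G}l_e^{-\alpha}d\nu^{\otimes n}\ge\exp\Big(-\alpha M\iint\log|u-v|\,d\nu\,d\nu\Big)=C_2^M .$$
Both $C_1$ and $C_2$ are finite and positive, because $x$ is bounded and $L>1$.

Let $\mathbb Q$ denote expectation under the probability measure on pairs $(G,u)$ obtained by normalizing (10). The two bounds imply
$$\mathbb Q\Big[\prod_el_e^{-(\alpha'-\alpha)}\Big]\le(C_1/C_2)^M .$$
By Jensen's inequality, $\mathbb Q[M^{-1}\sum_e\log l_e]\ge-C$. A second application gives $\mathbb Q[\sum_el_e^\alpha]\ge cM$.

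Multiplying the integrand in (10) by $l_e^\alpha$ deletes the edge $e$. Each element of $\mathcal G_{n,k+2}$ arises by such a deletion in at most $\binom{k+2}2$ ways. This proves (11).

Let $\mathcal D$ be the set of integers in $[1,d]$, restricted to even integers if $q$ is even. Fix $k\in\mathcal D$, and let $n\to\infty$ with $nq\equiv k\pmod2$. Then $c_k(y^n)>0$. By (11) and parity, $c_j(y^n)/c_k(y^n)\to0$ for every $j<k$. So the functionals $c_k$, $k\in\mathcal D$, are linearly independent on polynomials. Hence some polynomial has $c_d(f)=1$ and $c_k(f)=0$ for $1\le k<d$.

Finally, suppose that $d\alpha>1$ and $\gamma>\frac12$. Let $f$ be a polynomial of rank $d$ and degree $N$, so that $R(f)=\bar S(f)$. The component of $R_1(f)$ in the chaos of order $Nq$ has a nonzero kernel of constant sign. Its shifts are therefore nonnegatively correlated. Thus $\mathbb ER_n(f)^2\ge cn$, and $\sigma_f>0$. ∎

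**Sharpness of $L>H+\frac12$.** Let $1<L<H+\frac12$. Choose a bounded scalar kernel with $\int x=0$ and $x(u)=u^{-L}$ for $u\ge1$, and take $f(y)=y$. Then $\mathbb EX(\lambda)=\lambda^q\int x=0$, so every $c_k(f)$ vanishes.

In continuous time, $S_T(f)=Z^q(\phi_T)$, where $\phi_T(u)=\int_0^Tx(t-u)\,dt$ and $x$ is extended by zero. Outside two intervals of length $1/T$, the function $T^{L-1}\phi_T(Tu)$ equals
$$\phi(u)=\frac{(-u)_+^{1-L}-(1-u)_+^{1-L}}{L-1}.$$
On those intervals it is bounded by $C(|u|^{1-L}+|1-u|^{1-L})$. Since $L-1<H$, it converges to $\phi$ in $L^{1/H}$.

By (2) and self-similarity, $T^{-(1+H-L)}S_T(f)$ converges in law to $Z^q(\phi)\neq0$. Here $1+H-L=1-\gamma>\frac12$. So the exponent $1-\gamma$ in Theorem 1(a) is attained, and the conclusions of Theorems 1(b) and 2(iii) can fail for every $L\in(1,H+\frac12)$.
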